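\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{A functional equation for the $q$-Eulerian numbers of Williams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Corteel's continued fraction for the $q$-Eulerian
numbers $\hat E_{k,n}(q)$ of Williams. Two elementary rules for continued
fractions give a linear functional equation, and iterating this equation gives
Williams' formula. We then show that permutations counted by weak exceedances
and alignments satisfy the same equation. Finally we treat decorated
permutations.
\end{abstract}
\maketitle

\section{Introduction}

In this note we give an elementary proof of the main theorem of Corteel
\cite{co}. It expands as a continued fraction the generating function of the
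$q$-Eulerian numbers that Williams \cite{wi} found while counting Postnikov's
totally positive Grassmann cells \cite{po}. Let us first fix the notation.

We write $[n]=1+q+\dots+q^{n-1}$, with $[0]=0$. For $k,n\ge1$ let
\begin{equation}\label{formula}
\hat E_{k,n}(q)=\sum_{i=0}^{k-1}(-1)^i[k-i]^n q^{k(i-k)}
\left(\binom ni q^{k-i}+\binom n{i-1}\right),
\end{equation}
and let $\hat E(q,x,y)=1+\sum_{k,n\ge1}\hat E_{k,n}(q)y^kx^n$. All our series lie
in $\mathbb Z[q,q^{-1}][[x,y]]$. For sequences $(b_n)_{n\ge0}$ and
$(\lambda_n)_{n\ge1}$ that do not involve $x$, let
$$
J(b_n;\lambda_n)=
\cfrac{1}{1-b_0x-\cfrac{\lambda_1x^2}{1-b_1x-\cfrac{\lambda_2x^2}{\ddots}}}.
$$

\begin{theorem}[Corteel \cite{co}]\label{big}
$\hat E(q,x,y)=J\bigl(y[n+1]+[n];\ y[n]^2\bigr)$.
\end{theorem}

The coefficient of $x^n$ on the right has degree at most $n$ in $y$, so the
theorem includes the vanishing of \eqref{formula} for $k>n$.

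For a series $U=U(x,y)$ define
$$
TU=\frac1{1-cx}\,U\!\left(\frac{qx}{1-cx},\frac y{q^2}\right),
\qquad\text{where } c=1-\frac yq,
$$
and consider the equation
\begin{equation}\label{fe}
U=1-y+y\,TU.
\end{equation}
Theorem \ref{big} follows at once from the next two statements.

\begin{proposition}\label{frac}
The continued fraction $J(y[n+1]+[n];\,y[n]^2)$ satisfies \eqref{fe}.
\end{proposition}

\begin{proposition}\label{solve}
The only solution of \eqref{fe} is $\hat E(q,x,y)$.
\end{proposition}

The numbers $\hat E_{k,n}(q)$ can also be defined by counting permutations. A
weak exceedance of a permutation $\sigma$ of $\{1,\dots,n\}$ is an index $i$
with $\sigma(i)\ge i$.

\begin{definition}[\cite{co}]
An alignment of $\sigma$ is a pair $(i,j)$ of one of the following types:
\begin{itemize}
\item[(a)] $i<j\le\sigma(j)<\sigma(i)$;
\item[(b)] $\sigma(j)<\sigma(i)<i<j$;
\item[(c)] $\sigma(i)<i<j\le\sigma(j)$;
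\item[(d)] $j\le\sigma(j)<\sigma(i)<i$.
\end{itemize}
\end{definition}

For example $\sigma=(3,2,5,1,4)$ has three weak exceedances, and its alignments
are $(1,2)$, $(5,1)$ and $(5,2)$. Give the weight $y^kq^{(k-1)(n-k)-\ell}$ to a
permutation of size $n$ with $k$ weak exceedances and $\ell$ alignments. Let
$P_n(y)$ be the total weight of the permutations of size $n$, with $P_0=1$.

\begin{proposition}\label{align}
The series $\sum_{n\ge0}P_n(y)x^n$ satisfies \eqref{fe}.
\end{proposition}

With Proposition \ref{solve} this gives $P_n(y)=\sum_k\hat E_{k,n}(q)y^k$ for
$n\ge1$, which is a theorem of Williams \cite{wi}. So we obtain Theorem
\ref{big} under either definition, without assuming any result of \cite{co} or
\cite{wi}.

The proof in \cite{co} combines the bijection of Foata and Zeilberger
\cite{fz}, the theory of weighted Motzkin paths \cite{fl}, an identity between
crossings and alignments, and Williams' theorem, which rests on an enumeration
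of Postnikov's diagrams. The work closest to ours is the direct proof of
Kasraoui, Stanton and Zeng \cite{ksz}. They reach the series \eqref{series}
below, which in another normalization is due to Williams. They use the explicit
form of the Al-Salam--Chihara polynomials, generalized $q$-Stirling numbers,
partial fractions and a ${}_1\phi_1$ summation. A different formula for the
coefficients of the continued fraction is proved in \cite{cjpr,jv,jr}, by rook
placements or by path decompositions and basic hypergeometric series. Kim and
Stanton \cite{ks} showed that it is equivalent to \eqref{formula}.

Our proof of Theorem \ref{big} needs only Lemma \ref{rules}, the identity
$[n+1]=1+q[n]$ and the binomial theorem. The lemma is classical, and we include
its proof. Identifying a continued fraction through a functional equation is
also an old idea: see Zeng \cite{ze} for the $q$-Stirling numbers, and
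Josuat-Verg\`es and Kim \cite{jk} for formulas of Touchard--Riordan type. Our
contribution is equation \eqref{fe}, which we have not found in the literature,
and its use here. At $q=1$ it reduces to the classical binomial recurrence for
the Eulerian polynomials.

Section 2 contains the whole proof of Theorem \ref{big}. Proposition
\ref{align} is proved in Section 3, and Section 4 deals with decorated
permutations.

\section{Proof of Propositions \ref{frac} and \ref{solve}}

\subsection{Proof of Proposition \ref{frac}}

By definition $J(b_n;\lambda_n)=1/u_0$, where $u_0,u_1,\dots$ are the series
congruent to $1$ modulo $x$ such that
$$
u_n=1-b_nx-\lambda_{n+1}x^2/u_{n+1}.
$$
These series exist and are unique, because $u_{n+1}$ modulo $x^m$ determines
$u_n$ modulo $x^{m+1}$.

\begin{lemma}\label{rules}
Let $\alpha$, $\beta$ and $\gamma_0=0,\gamma_1,\gamma_2,\dots$ not involve $x$.
\begin{itemize}
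\item[(i)] If $V(x)=J(b_n;\lambda_n)$, then
$$
\frac1{1-\beta x}V\!\left(\frac{\alpha x}{1-\beta x}\right)
=J(\alpha b_n+\beta;\ \alpha^2\lambda_n).
$$
\item[(ii)]
$J(\gamma_{2n}+\gamma_{2n+1};\ \gamma_{2n-1}\gamma_{2n})
=1+\gamma_1x\,J(\gamma_{2n+1}+\gamma_{2n+2};\ \gamma_{2n}\gamma_{2n+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The series $v_n=(1-\beta x)\,u_n\bigl(\alpha x/(1-\beta x)\bigr)$ satisfy
$v_n=1-(\alpha b_n+\beta)x-\alpha^2\lambda_{n+1}x^2/v_{n+1}$.

(ii) Define $t_0,t_1,\dots$ in the same way by $t_m=1-\gamma_{m+1}x/t_{m+1}$,
and put $s_m=t_m-\gamma_mx$. Then
$1/t_m=t_{m+1}/s_{m+1}=1+\gamma_{m+1}x/s_{m+1}$, and so
$$
s_m=1-\gamma_mx-\frac{\gamma_{m+1}x}{t_{m+1}}
=1-(\gamma_m+\gamma_{m+1})x-\frac{\gamma_{m+1}\gamma_{m+2}x^2}{s_{m+2}}.
$$
The two continued fractions are therefore $1/s_0$ and $1/s_1$. Finally
$1/s_0=1/t_0=1+\gamma_1x/s_1$.
\end{proof}

Let $F=J(y[n+1]+[n];\,y[n]^2)$. Replace $y$ by $y/q^2$ and apply (i) with
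$\alpha=q$ and $\beta=c$. Since
$$
q\left(\frac y{q^2}[n+1]+[n]\right)+1-\frac yq
=\frac yq\bigl([n+1]-1\bigr)+\bigl(1+q[n]\bigr)=y[n]+[n+1],
$$
we get
$$
TF=J\bigl(y[n]+[n+1];\ y[n]^2\bigr).
$$
Now apply (ii) twice, taking for $\gamma_1,\gamma_2,\dots$ the sequences
$$
y[1],\ [1],\ y[2],\ [2],\ \dots
\qquad\text{and}\qquad
[1],\ y[1],\ [2],\ y[2],\ \dots
$$
The left-hand sides are $F$ and $TF$. The continued fraction on the right is
$H=J\bigl((1+y)[n+1];\ y[n][n+1]\bigr)$ in both cases. Thus
$$
F=1+xyH\qquad\text{and}\qquad TF=1+xH,
$$
and $F=1-y+y\,TF$. \qed

\medskip
The relation $F=1+xyH$ appears in terms of paths in \cite[Section 5]{co}.

\subsection{Proof of Proposition \ref{solve}}

The linear map $U\mapsto y\,TU$ sends multiples of $y^m$ to multiples of
$y^{m+1}$. Hence \eqref{fe} has exactly one solution, namely
$\sum_{j\ge0}(yT)^j(1-y)$. To compute it, put
$$
w_j(y)=y^jq^{-j(j-1)}-y^{j+1}q^{-j(j+1)},\qquad a_j(y)=[j](1-yq^{-j}).
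$$
Then $w_0=1-y$, $a_0=0$, $y\,w_j(y/q^2)=w_{j+1}(y)$ and
$$
c+q\,a_j(y/q^2)=\bigl(1+q[j]\bigr)-yq^{-j-1}\bigl(q^j+[j]\bigr)=a_{j+1}(y).
$$
So $yT$ sends $w_j/(1-a_jx)$ to $w_{j+1}/(1-a_{j+1}x)$, and the solution is
\begin{equation}\label{series}
\sum_{j\ge0}\frac{w_j(y)}{1-a_j(y)\,x}.
\end{equation}

The coefficient of $x^0$ is $\sum_jw_j$, which telescopes to $1$. For $n\ge1$
the term $j=0$ contributes nothing, and the coefficient of $x^n$ is
$$
\sum_{j\ge1}[j]^ny^jq^{-j^2}(q^j-yq^{-j})(1-yq^{-j})^n.
$$
By the binomial theorem this equals
$$
\sum_{j\ge1}\sum_{i\ge0}(-1)^i[j]^n\,y^{i+j}q^{-j(i+j)}
\left(\binom niq^j+\binom n{i-1}\right).
$$
Taking $j=k-i$ shows that the coefficient of $y^k$ is \eqref{formula}. \qed

\medskip
This completes the proof of Theorem \ref{big}.

\section{Link with alignments}

We use the bounded affine permutations of Knutson, Lam and Speyer \cite{kls}.
It is known that their inversions correspond to alignments, and the effect of
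fixed points on inversions is also known (see for instance \cite{zh}). We prove
the facts that we need.

A bounded affine permutation of period $n\ge1$ is a bijection $f$ of
$\mathbb Z$ with $f(i+n)=f(i)+n$ and $i\le f(i)\le i+n$ for all $i$. Its arcs are
the intervals $[i,f(i)]$. An arc is a loop if $f(i)=i$ and a coloop if
$f(i)=i+n$. Let
\begin{itemize}
\item $\ell(f)$ be the number of pairs $i<j$ with $f(j)<f(i)$, that is, of pairs
of nested arcs, up to simultaneous translation by $n$;
\item $r(f)=|\{i\ |\ i\le t<f(i)\}|$ be the number of arcs that cover the gap
between $t$ and $t+1$;
\item $k(f)=n-r(f)$ and $d(f)=k(f)r(f)-\ell(f)$.
\end{itemize}
The number $r(f)$ does not depend on $t$, since one arc ends and one arc begins
at each integer. For $n=0$ we allow one empty object, with $k=r=d=0$.

To delete a loop or a coloop at $i$, remove $i+n\mathbb Z$ and renumber the
remaining integers in increasing order. The result has period $n-1$.

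\begin{lemma}\label{delete}
Deleting a loop lowers $k$ by one and preserves $r$ and $d$. Deleting a coloop
lowers $r$ by one and preserves $k$ and $d$.
\end{lemma}

\begin{proof}
A loop at $i$ covers no gap, so $r$ is preserved and $k$ drops by one. It
contains no other arc, and it lies inside exactly the $r$ arcs that cover the
gap after $i$. So $\ell$ drops by $r$, as does $kr$.

The translates of a coloop $[i,i+n]$ cover every gap once, so $r$ drops by one
and $k$ is preserved. The coloop lies inside no other arc. Among the $n$ arcs
that begin at $i+1,\dots,i+n$, exactly $r$ cover the gap after $i+n$, and the
other $k$ are the arcs nested inside the coloop. So $\ell$ drops by $k$, as does
$kr$.
\end{proof}

Given a permutation $\sigma$ of $\{1,\dots,n\}$, let $f(i)=\sigma(i)$ if
$\sigma(i)\ge i$ and $f(i)=\sigma(i)+n$ otherwise, and extend $f$ periodically.
This is a bijection onto the bounded affine permutations of period $n$ without
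coloops.

\begin{lemma}\label{lift}
The permutation $\sigma$ has $k(f)$ weak exceedances and $\ell(f)$ alignments.
Its weight is therefore $y^{k(f)}q^{d(f)-r(f)}$.
\end{lemma}

\begin{proof}
Taking $t=n$ shows that $r(f)$ counts the indices with $\sigma(i)<i$. Now take a
pair of nested arcs, translated so that the outer one begins at
$i\in\{1,\dots,n\}$. Let $j\in\{1,\dots,n\}$ be the residue of the beginning of
the inner one. If $\sigma(i)\ge i$, the inner arc is $[j,\sigma(j)]$, and the
nesting condition is (a). If $\sigma(i)<i$, the outer arc is $[i,\sigma(i)+n]$.
The inner arc is then $[j,\sigma(j)+n]$ with $\sigma(j)<j$, or one of
$[j,\sigma(j)]$ and $[j+n,\sigma(j)+n]$ with $j\le\sigma(j)$. The nesting
conditions are respectively (b), (c) and (d).
\end{proof}

For example $\sigma=(3,2,5,1,4)$ gives $f(1),\dots,f(5)=3,2,5,6,9$. Its nested
pairs are $[1,3]\supset[2,2]$, $[5,9]\supset[6,8]$ and $[5,9]\supset[7,7]$.

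\begin{proof}[Proof of Proposition \ref{align}]
Let $D_m(y)=\sum y^kq^{d-r}$, summed over the bounded affine permutations of
period $m$ with neither loops nor coloops. An $f$ without coloops amounts to a
choice of the positions of its loops in $\{1,\dots,n\}$, together with the
object left after deleting them. So Lemmas \ref{delete} and \ref{lift} give
\begin{equation}\label{loops}
P_n(y)=\sum_m\binom nm y^{n-m}D_m(y).
\end{equation}

For $n\ge1$, the rule $g(i)=f(i)+1$ is a bijection from the $f$ without coloops
to the $g$ without loops. It preserves $\ell$, and
$r(g)=|\{i\ |\ i\le t\le f(i)\}|=r(f)+1$. Hence $k(f)=k(g)+1$ and
$$
d(f)-r(f)=k(g)\bigl(r(g)-1\bigr)-\ell(g)=d(g)-k(g).
$$
Thus $P_n(y)=y\sum_gy^{k(g)}q^{d(g)-k(g)}$. Deleting the coloops of $g$ changes
neither $k$ nor $d$. In period $m=k+r$ we have
$y^kq^{d-k}=q^m(y/q^2)^kq^{d-r}$, so
\begin{equation}\label{coloops}
P_n(y)=y\sum_m\binom nm q^mD_m(y/q^2)\qquad(n\ge1).
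\end{equation}

Let $P=\sum_nP_n(y)x^n$. By \eqref{loops} and the binomial theorem, the
coefficient of $x^n$ in $TP$ is
$$
\sum_m\binom nm c^{n-m}q^mP_m(y/q^2)
=\sum_m\binom nm\Bigl(c+\frac yq\Bigr)^{n-m}q^mD_m(y/q^2).
$$
As $c+y/q=1$, this is $P_n(y)/y$ for $n\ge1$ by \eqref{coloops}, and it is $1$
for $n=0$. Therefore $P=1-y+y\,TP$.
\end{proof}

\section{Extension to decorated permutations}

If both loops and coloops are allowed, reduction modulo $n$ gives permutations
with two colors of fixed points. These are Postnikov's decorated permutations
\cite{po}. Let $A(q,x,y)=\sum x^ny^{k(f)}q^{d(f)}$, summed over all $n\ge0$ and
all bounded affine permutations $f$ of period $n$. The continued fraction of
\cite{co} and the series of \cite{wi}, with the terms $k=0$ included, now come
out together.

\begin{corollary}
$$
A(q,x,y)=J\bigl((1+y)[n+1];\ qy[n]^2\bigr)
=\sum_{j\ge0}\frac{y^j(q^{2j+1}-y)}
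{q^{j^2+j+1}\bigl(q^j-q^j[j+1]x+[j]xy\bigr)}.
$$
\end{corollary}

\begin{proof}
Deleting coloops shows that the coefficient of $x^n$ in $A$ is
$\sum_m\binom nmq^mP_m(y/q)$. Hence
$$
A(q,x,y)=\frac1{1-x}\,\hat E\!\left(q,\frac{qx}{1-x},\frac yq\right).
$$
Theorem \ref{big} and Lemma \ref{rules}(i) give the continued fraction.
Substituting in \eqref{series} and using $1+q\,a_j(y/q)=[j+1]-yq^{-j}[j]$ gives
the series.
\end{proof}

\section{Conclusion}

We end with two questions.
\begin{itemize}
\item Corteel \cite{co} refines the continued fraction by a parameter $p$ that
marks nestings. Our argument does not give this refinement, because
$[n+1]_{p,q}-q[n]_{p,q}=p^n$ depends on $n$. Is there a substitute for
\eqref{fe} in that setting?
\item Does an equation like \eqref{fe} give an equally short computation of the
partition function of the ASEP with arbitrary entry and exit rates?
\end{itemize}

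\begin{thebibliography}{99}

\bibitem{co} S. Corteel, Crossings and alignments of permutations,
\emph{Adv. in Appl. Math.} 38 (2007), 149--163; arXiv:math/0505031.

\bibitem{cjpr} S. Corteel, M. Josuat-Verg\`es, T. Prellberg and M. Rubey,
Matrix Ansatz, lattice paths and rook placements, FPSAC 2009; arXiv:0811.4606.

\bibitem{fl} P. Flajolet, Combinatorial aspects of continued fractions,
\emph{Discrete Math.} 32 (1980), 125--161.

\bibitem{fz} D. Foata and D. Zeilberger, Denert's permutation statistic is
indeed Euler--Mahonian, \emph{Stud. Appl. Math.} 83 (1990), 31--59.

\bibitem{jv} M. Josuat-Verg\`es, Rook placements in Young diagrams and
permutation enumeration, arXiv:0811.0524.

\bibitem{jk} M. Josuat-Verg\`es and J. S. Kim, Touchard--Riordan formulas,
T-fractions, and Jacobi's triple product identity, arXiv:1101.5608.

\bibitem{jr} M. Josuat-Verg\`es and M. Rubey, Crossings, Motzkin paths and
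moments, arXiv:1008.3093.

\bibitem{ksz} A. Kasraoui, D. Stanton and J. Zeng, The combinatorics of
Al-Salam--Chihara $q$-Laguerre polynomials, arXiv:0810.3232.

\bibitem{ks} J. S. Kim and D. Stanton, Moments of Askey--Wilson polynomials,
arXiv:1207.3446.

\bibitem{kls} A. Knutson, T. Lam and D. Speyer, Positroid varieties: juggling
and geometry, arXiv:1111.3660.

\bibitem{po} A. Postnikov, Total positivity, Grassmannians, and networks,
arXiv:math/0609764.

\bibitem{wi} L. K. Williams, Enumeration of totally positive Grassmann cells,
\emph{Adv. Math.} 190 (2005), 319--342.

\bibitem{ze} J. Zeng, The $q$-Stirling numbers, continued fractions and the
$q$-Charlier and $q$-Laguerre polynomials, \emph{J. Comput. Appl. Math.} 57
(1995), 413--424.

\bibitem{zh} H. Zhu, A family of algebras that connects positroids, the Theta
conjecture, the Delta conjecture, and Eulerian quasisymmetric functions,
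arXiv:2610.21894.

\end{thebibliography}
\end{document}
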